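# Quantization of Superflow Circulation and Magnetic Flux with a Tunable Quantum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Offset quantization of circulation in nonscalar superfluids was derived for frozen textures without distributed vorticity. We remove both assumptions. For ³He-A in a narrow cavity of arbitrary curvature and any number of holes, we construct the stable flow states of the full three-dimensional London energy. Their mean circulations form a lattice. Its offset is set by the intrinsic geometry of the cavity, while its spacing is below $h/2M$ by an amount set by the extrinsic geometry. In the absence of vorticity, a nonintegral offset forces such a deficit, and we find the sharp lower bound. For spin textures in a ring, a sharp bound holds at any pinning strength, and an exactly solvable case has stable states spaced by two thirds of a quantum. Consequences for trapped flux are derived.

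---

*Introduction:* The circulation of a scalar superfluid around a hole takes equally spaced values, with a spacing that no container can alter. In ³He-A the circulation also depends on the texture of the orbital axis $\mathbf l$, and can vary continuously [1–3]. Lyanda-Geller, Goldbart and Loss (LGL) [4] showed that quantization returns, in shifted form, when the texture carries no distributed vorticity. In units of $h/2M$, with $M$ the atomic mass, the allowed values are then $p+\omega$, where $p$ is an integer and $2\pi\omega$ is the solid angle swept out by $\mathbf l$. They proposed conical cavities, field-induced spin textures and triplet superconducting rings as tests.

This law assumes that the vorticity vanishes and that the texture is the same for every $p$. Later work on two-dimensional films, with $\mathbf l$ locked to the normal, found geometric currents and fluxes on cones [5] and on curved surfaces [6]. For tangent fields on a closed surface, Ignat and Jerrard proved that the harmonic part of the flow lies on a shifted lattice [7]. Nonintegral flux has also been predicted in networks of triplet grains [8]. The response of a texture to flow has been studied in flat slabs [9], in rings in a uniform field [10], and in a uniform helical field [11]. To our knowledge, these works neither give the quantization law of a curved cavity with a self-consistent texture nor relate the spacing to the offset.

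Here we obtain both. For a cavity of width $d$ the law is

$$\kappa=(1-d^2\Lambda)(p+\omega)-d^2\mu+\cdots,$$

with $\omega$, $\Lambda$ and $\mu$ given explicitly by the shape of the walls. The LGL law is its limit for $d\to0$ and zero Gaussian curvature. We show that *the quantum is tunable as well as the offset, and that the texture which produces an offset also reduces the quantum.*

We first collect the geometric facts needed. We then prove the law and its sharp bound. Finally we treat the two settings of LGL, the second without any expansion, and turn to superconducting rings.

*Geometric phase:* Set $\hbar/2M=1$. The orbital order parameter is $\mathbf m+i\mathbf n$, where $\{\mathbf m,\mathbf n,\mathbf l\}$ is a right-handed orthonormal triad into which the overall phase is absorbed. The superfluid velocity is $u_j=\mathbf m\cdot\partial_j\mathbf n$. An infinitesimal rotation of the triad changes it by

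$$\delta u_j=\partial_j\delta\chi+\delta\mathbf l\cdot(\partial_j\mathbf l\times\mathbf l),\qquad \delta\chi=\mathbf m\cdot\delta\mathbf n. \tag{1}$$

The Mermin–Ho relation [2] and the circulation theorem [3,4] read

$$\partial_iu_j-\partial_ju_i=\mathbf l\cdot(\partial_i\mathbf l\times\partial_j\mathbf l),\qquad \frac1{2\pi}\oint_{\mathcal C}\mathbf u\cdot d\mathbf r=p+\frac{\Omega}{2\pi}, \tag{2}$$

where $\Omega$ is the solid angle enclosed by $\mathbf l(\mathcal C)$.

We also need to know how far $\mathbf l$ must travel to enclose a given solid angle. For any smooth closed curve on the unit sphere, self-intersections allowed,

$$\text{length}\ \ge\ \sup_{|\gamma|\le1}\oint\gamma\ \ge\ 2\pi\sigma(\Omega),\qquad \sigma^2=\frac{\Omega(4\pi-\Omega)}{4\pi^2}. \tag{3}$$

The supremum runs over smooth one-forms on the sphere, and $\Omega$ is reduced to $[0,4\pi)$.

To see this, let $W$ be the integer-valued winding function of the curve, so that $\oint\gamma=\int W\,d\gamma$ and $\int W\equiv\Omega\pmod{4\pi}$. The supremum is the total variation of $W$. By the coarea formula, this is the sum of the perimeters of the sets $\{W>k\}$, $k\in\mathbb Z$. A set of area $A$ on the sphere has perimeter at least $2\pi\sigma(A)$ [12]. The periodic extension of $\sigma$ is subadditive, because $\sigma$ is concave and symmetric on $[0,4\pi]$ and vanishes at the ends. Summing over $k$ gives Eq. (3).

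The bound on the length is the known isoholonomic inequality [13]. If $\bar\omega$ is the distance from $\Omega/2\pi$ to the nearest integer, then $\sigma^2\ge\bar\omega(2-\bar\omega)$.

*Circulation and geometry:* The London energy of dipole-locked ³He-A is [1]

$$F=\int\Big[\tfrac12\rho u^2-\tfrac12\rho_0(\mathbf l\cdot\mathbf u)^2+C_1\mathbf u\cdot\operatorname{curl}\mathbf l-C_0(\mathbf l\cdot\mathbf u)(\mathbf l\cdot\operatorname{curl}\mathbf l)$$
$$\qquad+\tfrac12K_s(\operatorname{div}\mathbf l)^2+\tfrac12K_t(\mathbf l\cdot\operatorname{curl}\mathbf l)^2+\tfrac12K_b|\mathbf l\times\operatorname{curl}\mathbf l|^2\Big]dV. \tag{4}$$

We assume only that $\rho$, $\rho_\parallel=\rho-\rho_0$, $K_s$ and $K_b$ are positive and that $K_t\rho_\parallel>C_0^2$. This holds near $T_c$, where weak coupling gives $\rho=2\rho_\parallel$, $C_0=\rho_\parallel$ and $K_s=K_t=K_b=\frac52\rho_\parallel$. At a wall, $\mathbf l$ is normal and the phase is free.

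We first show that a frozen texture is never exact, whatever the width of the container. Let $\mathbf j$ be the derivative of the energy density with respect to $\mathbf u$. By Eq. (1), an equilibrium has $\operatorname{div}\mathbf j=0$, no flux through the boundary, and

$$(\mathbf j\cdot\nabla)\mathbf l\times\mathbf l+\big(\delta F/\delta\mathbf l\,|_{\mathbf u}\big)_\perp=0.$$

The terms of $\delta F/\delta\mathbf l$ that contain $\mathbf u$ are

$$-\rho_0(\mathbf l\cdot\mathbf u)\mathbf u+C_1\operatorname{curl}\mathbf u-C_0\big[(\mathbf l\cdot\operatorname{curl}\mathbf l)\mathbf u+2(\mathbf l\cdot\mathbf u)\operatorname{curl}\mathbf l+\nabla(\mathbf l\cdot\mathbf u)\times\mathbf l\big].$$

On a wall $\mathbf l\cdot\operatorname{curl}\mathbf l=0$. The no-flux condition then gives $\mathbf l\cdot\mathbf u=0$, so that $\nabla(\mathbf l\cdot\mathbf u)\parallel\mathbf l$. Only $C_1\operatorname{curl}\mathbf u$ survives, and Eq. (2) expresses it through $\mathbf l$. Hence on the wall $(\mathbf u\cdot\nabla)\mathbf l$ is determined by the texture alone.

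If two smooth equilibria share a texture, their velocity difference $\mathbf v$ therefore obeys $(\mathbf v\cdot\nabla)\mathbf l=0$ on the wall. There are two consequences.

- On a circular cone or cylinder, $\mathbf v$ lies along the generators, so it has no circulation about the axis.
- Near a wall point of nonzero Gaussian curvature, $\mathbf v$ vanishes on the wall. Since $\operatorname{curl}\mathbf v=0$ and $\operatorname{div}[\rho\mathbf v-\rho_0\mathbf l(\mathbf l\cdot\mathbf v)]=0$, unique continuation [14] gives $\mathbf v=0$ throughout a connected container.

Thus, *in such containers, equilibria of different circulation have different textures.*

To find the law that results, let $\Sigma$ be a smooth, compact, connected, oriented surface in space. It may be a torus or any surface with smooth nonempty boundary. Let $\mathbf b$ be its unit normal and $S\mathbf v=(\mathbf v\cdot\nabla)\mathbf b$ its shape operator. The cavity consists of the points $\mathbf x+\zeta\mathbf b(\mathbf x)$ with $\mathbf x\in\Sigma$ and $0<\zeta<d$. We impose $\mathbf l=\mathbf b$ on both walls and, if there is one, on the rim.

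Let $\mathcal C_1,\dots,\mathcal C_g$ be a basis of the cycles of $\Sigma$. Let $\mathbf h_i$ be the tangent fields that are curl-free, divergence-free and parallel to $\partial\Sigma$, with $\oint_{\mathcal C_j}\mathbf h_i\cdot d\mathbf r=2\pi\delta_{ij}$. Define

$$G_{ij}=\int_\Sigma\mathbf h_i\cdot\mathbf h_j,\qquad N_{ij}=\int_\Sigma S\mathbf h_i\cdot S\mathbf h_j,\qquad \mathbf q_i=S\mathbf h_i\times\mathbf b.$$

Choose a smooth reference triad $\{\mathbf m_0,\mathbf n_0,\mathbf b\}$, independent of $\zeta$, and let $\mathbf a=\mathbf m_0\cdot\nabla_\Sigma\mathbf n_0$. After a single-valued rotation about $\mathbf b$, the field $\mathbf a$ is divergence-free and parallel to $\partial\Sigma$. Decompose it as

$$\mathbf a=\sum_i\omega_i\mathbf h_i+\mathbf a_K,\qquad \int_\Sigma\mathbf h_i\cdot\mathbf a_K=0. \tag{5}$$

Since $\mathbf a$ is the Levi-Civita connection, $\mathbf a_K$ and $\omega$ (modulo integers) depend only on the metric of $\Sigma$. If the Gaussian curvature vanishes, then $\mathbf a_K=0$ and $\omega_i$ is the LGL offset of $\mathcal C_i$.

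We describe a configuration by a pair $U=(\chi,\mathbf y)$, with $\mathbf y\perp\mathbf b$ and $\mathbf y=0$ on the boundary. First tilt the reference triad toward $\mathbf y$ through the angle $|\mathbf y|<\pi$. Then multiply $\mathbf m+i\mathbf n$ by $e^{i\theta}$, where $\nabla\theta=\sum p_i\mathbf h_i+\nabla\chi$. The vector $p\in\mathbb Z^g$ is the winding.

We use the coordinates $(\mathbf x,\zeta)$ with the product metric, and write $\langle\cdot\rangle=d^{-1}\int_0^dd\zeta\int_\Sigma$. Let $\mathbf u_\Sigma$ be the tangential part of the one-form $\mathbf u\cdot d\mathbf r$ in these coordinates. The *mean circulations* are

$$\kappa_i=\sum_j(G^{-1})_{ij}\langle\mathbf h_j\cdot\mathbf u_\Sigma\rangle. \tag{6}$$

For an annulus, this averages the circulation over the closed streamlines of $\mathbf h$ at all heights. For irrotational flow, it is the ordinary circulation around $\mathcal C_i$.

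Our main result is the following.

*Fix $\theta_0<\pi$ and put $R=1+|p|$. There is a constant $\epsilon>0$ with this property. Whenever $dR\le\epsilon$, the energy (4) has exactly one minimizer, up to a global phase, among finite-energy configurations of winding $p$ with $|\mathbf y|\le\theta_0$. It is an equilibrium, its tilt is $O(dR)$, and*

$$\boxed{\ \kappa=(1-d^2\Lambda)(p+\omega)-d^2\mu+O\big(d^{5/2}R+d^3R^2\big)\ } \tag{7}$$

*where*

$$\Lambda=\frac{\rho}{12K_b}G^{-1}N,\qquad \mu_i=\sum_j\frac{(G^{-1})_{ij}}{12K_b}\int_\Sigma\mathbf q_j\cdot\big[\rho\,S\mathbf a_K\times\mathbf b-K_s\nabla_\Sigma\operatorname{tr}S\big]. \tag{8}$$

The constant $\epsilon$ and all implied constants depend only on $\Sigma$, $\theta_0$ and the coefficients in Eq. (4). The range $|p|\lesssim1/d$ reaches velocities of the same order as those that destabilize the texture of a flat slab [9]. The proof has five steps.

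**(i) Form of the energy.** The integral of $(\operatorname{div}\mathbf l)^2-\partial_il_j\partial_jl_i$ depends only on the boundary values of $\mathbf l$. By Eq. (2), this expression equals $2\mathbf l\cdot\operatorname{curl}\mathbf u$. As $\mathbf b=\nabla\zeta$,

$$\int\mathbf u\cdot\operatorname{curl}\mathbf l=\int(\mathbf l-\mathbf b)\cdot\operatorname{curl}\mathbf u=\int\mathbf l\cdot\operatorname{curl}\mathbf u-\oint\zeta\,\operatorname{curl}\mathbf u\cdot d\mathbf S.$$

Both terms on the right are fixed by the boundary values of $\mathbf l$, and they cancel for $\mathbf l=\mathbf b$. So the $C_1$ term integrates to zero. These identities extend from smooth to finite-energy $U$ by approximation.

Drop that term, and add a small positive multiple of $\partial_il_j\partial_jl_i-(\operatorname{div}\mathbf l)^2$, which changes $F$ by a constant. The density becomes

$$\tfrac12\rho|\mathbf u_\perp|^2+\tfrac12K_b|(\mathbf l\cdot\nabla)\mathbf l|^2+Q(\mathbf l\cdot\mathbf u,\nabla_\perp\mathbf l),$$

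where $\perp$ refers to $\mathbf l$ and $Q$ is a positive-definite quadratic form.

Put $\mathbf u_0=\sum(p_i+\omega_i)\mathbf h_i+\mathbf a_K$. This field and its derivatives are $O(R)$. By Eq. (1),

$$\mathbf u_\Sigma=\mathbf u_0+\nabla_\Sigma\chi+\mathbf y\cdot(\nabla_\Sigma\mathbf b\times\mathbf b)+O(|\mathbf y|^2+|\mathbf y||\nabla\mathbf y|), \tag{9}$$

and $\mathbf u\cdot\mathbf b=\partial_\zeta\chi+O(|\mathbf y||\nabla\mathbf y|)$. Derivatives of $\mathbf y$ act on its two components in the reference triad.

Including the Jacobian, we have $F/d=\langle\mathcal L(\mathbf x,\zeta,\mathbf y,P)\rangle$, where $P$ is $\nabla U$ with $\mathbf u_0$ added to $\nabla_\Sigma\chi$. The function $\mathcal L$ is a polynomial of degree two in $P$, with smooth coefficients independent of $d$ and $p$. Its Hessian $\mathcal L_{PP}$ is uniformly positive for $|\mathbf y|\le\theta_0$. When its arguments $\zeta$ and $\mathbf y$ are set to zero,

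$$\mathcal L=\tfrac12\rho|\mathbf u_0+\nabla_\Sigma\chi|^2+\tfrac12K_b|\partial_\zeta\mathbf y|^2+Q(\partial_\zeta\chi,\,S+\nabla_\Sigma\mathbf y). \tag{10}$$

Let $\mathcal B(U,\Psi)=\langle\mathcal L_{PP}[\nabla U,\nabla\Psi]\rangle$, with $\mathcal L_{PP}$ taken from Eq. (10). Test pairs $\Psi=(\psi,\boldsymbol\eta)$ always have $\boldsymbol\eta=0$ on the boundary.

**(ii) A linear estimate, uniform in $d$.** Let $\|\cdot\|$ and $\|\cdot\|_4$ be the $L^2$ and $L^4$ norms for the measure $\langle\cdot\rangle$. Let $X$ be the space of $U\in H^2$ with $\langle\chi\rangle=0$, with $\mathbf y=0$ on the boundary, and with $\partial_\zeta\chi=0$ on the walls. Give it the norm

$$\|U\|_X=\|\nabla^2U\|+d^{-1}\|\nabla U\|.$$

Poincaré's inequality across the gap, and Sobolev's inequalities on cells of size $d$, give

$$\|\boldsymbol\eta\|\le d\|\nabla\boldsymbol\eta\|,\quad \|\boldsymbol\eta\|_4^2\lesssim d\|\nabla\boldsymbol\eta\|^2,\quad \sup|\mathbf y|\lesssim d\|U\|_X,\quad \|\nabla U\|_4^2\lesssim d\|U\|_X^2. \tag{11}$$

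In particular $\|\mathbf y\|\le d^2\|U\|_X$.

Take $\mathbf T\in L^2$ and $\mathbf J\in H^1$, with $J_\zeta=0$ on the walls. We claim that the problem

$$\mathcal B(U,\Psi)=\langle\mathbf T\cdot\boldsymbol\eta+\mathbf J\cdot\nabla\psi\rangle\quad\text{for all }\Psi \tag{12}$$

has a unique solution in $X$, and that

$$\|U\|_X\lesssim\|\mathbf T\|+\|\nabla\mathbf J\|+d^{-1}\|\mathbf J\|. \tag{13}$$

The Lax–Milgram lemma gives a unique $H^1$ solution with $\langle\chi\rangle=0$, and $\|\nabla U\|\lesssim d\|\mathbf T\|+\|\mathbf J\|$. Reflect across the walls, taking $\chi$ and $\mathbf J_\Sigma$ even, and $\mathbf y$, $\mathbf T$ and $J_\zeta$ odd. The extended $\mathbf J$ is locally in $H^1$.

The form $\mathcal B$ is invariant under this reflection, because $\partial_\zeta\chi$ and $\nabla_\Sigma\mathbf y$ change sign together. We therefore obtain a $2d$-periodic weak solution on $\Sigma\times\mathbb R$. This domain has smooth boundary, and neither it nor the operator depends on $d$.

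We now use the standard regularity theorem for positive-definite divergence-form systems with smooth coefficients, each component being either zero or free on the boundary [15]. It bounds the $H^2$ norm of $U$ on $\Sigma\times(0,1)$ by the $H^1$ norms of $U$ and $\mathbf J$ and the $L^2$ norm of $\mathbf T$ on $\Sigma\times(-1,2)$. By periodicity, these norms are uniformly equivalent to the averaged ones. Since $\|U\|\lesssim\|\nabla U\|$, Eq. (13) follows. Evenness of $\chi$ gives $\partial_\zeta\chi=0$ on the walls.

**(iii) Existence.** The Euler–Lagrange equations take the form (12) with sources $\mathbf T(U)$ and $\mathbf J(U)$. Here $-\mathbf T$ is the full Euler–Lagrange expression for $\mathbf y$, minus the part due to $\mathcal B$. Likewise $-\mathbf J$ is the full current $\partial\mathcal L/\partial\nabla\chi$, minus the part due to $\mathcal B$, minus $\rho\mathbf u_0$. The last subtraction is allowed because $\langle\mathbf u_0\cdot\nabla\psi\rangle=0$.

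Write $\star$ for a bilinear expression with coefficients smooth in $(\mathbf x,\zeta,\mathbf y)$. The matrix $S$ is symmetric, so it contributes no current in Eq. (10). Hence

$$\mathbf J(0)=\zeta\star(1,\mathbf u_0),\qquad \mathbf J(U)-\mathbf J(0)=(\zeta,\mathbf y)\star\nabla U+\mathbf y\star(1,\mathbf u_0),$$

$$\mathbf T(U)-\mathbf T(0)=(\zeta,\mathbf y)\star\nabla^2U+(1,\mathbf u_0,\nabla U)\star\nabla U+\mathbf y\star(1,\mathbf u_0,\mathbf u_0\mathbf u_0,\nabla\mathbf u_0). \tag{14}$$

For $U\in X$, the full normal current and its $\mathcal B$ part both vanish on the walls, since $\partial_\zeta\chi$, $\nabla_\Sigma\mathbf y$ and $\mathbf l\cdot\operatorname{curl}\mathbf l$ vanish there. So $J_\zeta=0$ on the walls.

At $U=0$ we have $\mathbf l\cdot\mathbf u=0$ and $\operatorname{curl}\mathbf l=0$ everywhere. The torque is then exactly $\rho(\mathbf u\cdot\nabla)\mathbf b\times\mathbf b-K_s\nabla_\perp\operatorname{div}\mathbf b$, which has no term quadratic in $\mathbf u$. Thus

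$$\mathbf T(0)=-\boldsymbol\tau+O(dR),\qquad \boldsymbol\tau=\rho\,S\mathbf u_0\times\mathbf b-K_s\nabla_\Sigma\operatorname{tr}S. \tag{15}$$

The right side of Eq. (13) is consequently $O(R)$ at $U=0$. Fix $Z$ so that the corresponding solution has norm at most $ZR/2$, and consider the ball $\|U\|_X\le ZR$. On it, Eq. (11) gives

$$\|(\zeta,\mathbf y)\star\nabla^2U\|+\|(1,\mathbf u_0,\nabla U)\star\nabla U\|\lesssim dR\|U\|_X,$$

and the last term of Eq. (14) has norm $\lesssim d^2R^2\|U\|_X$. The gradient of $\mathbf J(U)-\mathbf J(0)$ consists of terms of the same kinds. Also $d^{-1}\|\mathbf J(U)-\mathbf J(0)\|\lesssim dR\|U\|_X$.

The same bounds hold for differences between two points $U,\tilde U$ of the ball, with $\|U-\tilde U\|_X$ on the right. Indeed, varying a factor gives the same estimates, and varying a coefficient multiplies a term of size $O(R)$ by $\sup|\mathbf y-\tilde{\mathbf y}|\lesssim d\|U-\tilde U\|_X$.

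For small $dR$, solving Eq. (12) is therefore a contraction of the ball. Its fixed point is an equilibrium, with

$$\|\nabla U\|\lesssim dR,\quad \|\mathbf y\|\lesssim d^2R,\quad \sup|\mathbf y|\lesssim dR,\quad \|\mathbf T(U)+\boldsymbol\tau\|\lesssim dR^2. \tag{16}$$

**(iv) Uniqueness and stability.** Let $U+\Psi$ be any competitor with $|\mathbf y+\boldsymbol\eta|\le\theta_0$. Expand $\mathcal L$ exactly in $P$, and with a second-order remainder in $\mathbf y$. The linear terms integrate to zero. With $E=\|(1+|P|)\boldsymbol\eta\|$ and constants $c_1,c_2>0$, this gives

$$d^{-1}\big[F(U+\Psi)-F(U)\big]\ge c_1\|\nabla\Psi\|^2-c_2E\|\nabla\Psi\|-c_2E^2.$$

By Eq. (11),

$$E\lesssim R\|\boldsymbol\eta\|+\|\nabla U\|_4\|\boldsymbol\eta\|_4\lesssim dR\|\nabla\boldsymbol\eta\|.$$

For small $dR$ the energy difference is thus at least $\frac12c_1d\|\nabla\Psi\|^2$. It vanishes only for a global change of phase.

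**(v) The circulation.** Insert Eq. (9) into Eq. (6). The gradient term drops out exactly, and Eq. (16) gives

$$\big[G(\kappa-p-\omega)\big]_i=\langle\mathbf y\cdot\mathbf q_i\rangle+O(d^3R^2). \tag{17}$$

Let $\vartheta(\mathbf x)$ rise from 0 on $\partial\Sigma$ to 1 at distance $d$ from it, with $|\nabla\vartheta|\lesssim1/d$. For a torus take $\vartheta=1$. Test Eq. (12) with

$$\psi=0,\qquad \boldsymbol\eta=\tfrac12\zeta(d-\zeta)\,\vartheta\,\mathbf q_i.$$

Then $-\partial_\zeta^2\boldsymbol\eta=\vartheta\mathbf q_i$, $\|\boldsymbol\eta\|\lesssim d^2$ and $\|\nabla_\Sigma\boldsymbol\eta\|\lesssim d^{3/2}$. By Eq. (16), the two sides of Eq. (12) are

$$K_b\langle\vartheta\,\mathbf y\cdot\mathbf q_i\rangle+O(d^{5/2}R)\qquad\text{and}\qquad-\frac{d^2}{12}\int_\Sigma\vartheta\,\boldsymbol\tau\cdot\mathbf q_i+O(d^3R^2).$$

Since $\|1-\vartheta\|\lesssim d^{1/2}$, replacing $\vartheta$ by 1 costs $O(d^{5/2}R)$. Finally, $\mathbf q_i\cdot\mathbf q_j=S\mathbf h_i\cdot S\mathbf h_j$. Substituting Eq. (15) into Eq. (17) now gives Eqs. (7) and (8), which completes the proof.

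We turn to the meaning of Eq. (7). On a wall, where $\mathbf l$ cannot move, each fixed loop retains integer spacing. In the interior, the flow tilts $\mathbf l$ in the sense that opposes the circulation.

If the Gaussian curvature is nonzero anywhere, $S$ is invertible on an open set. No nonzero combination of the $\mathbf h_i$ vanishes on an open set, so $N$ is positive definite and every eigenvalue of $\Lambda$ is positive. Distributed vorticity thus leaves the lattice of mean circulations intact, and contracts it in every direction.

Now suppose that the Gaussian curvature vanishes, as in the conical cavity of LGL. Let $\mathcal C$ be a loop in the class $\sum c_i\mathcal C_i$, and put $\mathbf h_{\mathcal C}=2\pi\sum(G^{-1}c)_i\mathbf h_i$. Every curl-free field $\mathbf w$ is a gradient plus a combination of the $\mathbf h_i$, so

$$\int_\Sigma\mathbf h_{\mathcal C}\cdot\mathbf w=\oint_{\mathcal C}\mathbf w\cdot d\mathbf r.$$

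Because $\det S=0$, the pullback under $\mathbf b$ of *any* one-form $\gamma$ on the sphere is curl-free. Taking it for $\mathbf w$ and using Eq. (3), we get

$$\int_\Sigma|S\mathbf h_{\mathcal C}|\ge2\pi\sigma\big(\Omega(\mathcal C)\big).$$

The Cauchy–Schwarz inequality then gives, with $|\Sigma|$ the area,

$$c\cdot\Lambda G^{-1}c\ \ge\ \frac{\rho}{12K_b}\,\frac{\sigma^2\big(\Omega(\mathcal C)\big)}{|\Sigma|}. \tag{18}$$

For one hole, define an effective radius by $\bar r^2=|\Sigma|/G$. Then

$$\boxed{\ d^2\Lambda\ \ge\ \frac{\rho}{12K_b}\frac{d^2}{\bar r^2}\,\sigma^2\ \ge\ \frac{\rho}{12K_b}\frac{d^2}{\bar r^2}\,\bar\omega(2-\bar\omega).\ } \tag{19}$$

*No narrow cavity with walls of zero Gaussian curvature combines a nonintegral offset with an integral spacing of the mean circulation.*

*Illustrative settings:* The first setting is a surface of revolution. Let its radius be $r(s)$, where $s$ is arclength along the meridian and $dr/ds=\sin\alpha(s)$. Take $\mathbf b=-\mathbf e_r\cos\alpha+\mathbf e_z\sin\alpha$, with $\mathbf m_0$ along the meridian and $\mathbf n_0=\mathbf e_\varphi$. Then

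$$\mathbf h=\nabla\varphi,\qquad \mathbf a=-\sin\alpha\,\nabla\varphi,\qquad |S\mathbf h|=|\cos\alpha|/r^2.$$

With $\mathcal M=\int ds/r$ and end radii $r_1$ and $r_2$,

$$\omega=-\frac{\ln(r_2/r_1)}{\mathcal M},\qquad \Lambda=\frac{\rho}{12K_b\mathcal M}\int\frac{\cos^2\alpha}{r^3}\,ds. \tag{20}$$

This covers the hyperboloid, which lies outside the LGL law.

For a cone, $\omega=-\sin\alpha$ and $\sigma=\cos\alpha$. As $r_2/r_1\to1$, the ratio of the two sides of the first inequality in Eq. (19) tends to 1. Hence that bound is sharp for every solid angle. Near $T_c$, the spacing in such a conical band is $1-\frac1{15}(d\cos\alpha/r)^2$ to leading order.

The offset and the spacing can be tuned separately. Replace the circular directrix of the cone by another simple closed curve of the same length on the unit sphere, with geodesic curvature $k_g$. The new cone is isometric to the old one, so $\omega$ is unchanged. But $\Lambda$ is multiplied by the mean of $k_g^2\tan^2\alpha$, which corrugation makes as large as we wish.

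The second setting is a thin ring of spin-polarized condensate, such as ³He-A₁ with its orbital axis held fixed. Here the deficit can be large, and no expansion is needed. Let $\mathbf f(\varphi)$ be the spin axis. From now on, brackets denote the average over $\varphi$, and primes denote $\varphi$-derivatives. Minimizing over the phase makes the velocity uniform, and the London energy becomes (cf. Ref. [10])

$$F=\tfrac12\rho\kappa^2+\big\langle\tfrac12k|\mathbf f'|^2+V(\varphi,\mathbf f)\big\rangle,\qquad \kappa=t+\Omega[\mathbf f]/2\pi. \tag{21}$$

Here $k>0$ is the spin stiffness, and $t$ is $p$ plus any twist imposed by rotation or flux. Call an equilibrium stable if its second variation is positive definite. It then lies on a smooth branch in $t$. Define the deficit $\Delta=1-d\kappa/dt$, so that $\kappa_{p+1}-\kappa_p=1-\int_p^{p+1}\Delta\,dt$ along the branch.

*For any smooth Zeeman field, $V=-\mathbf B(\varphi)\cdot\mathbf f$, every stable equilibrium with $\sigma\ne0$ has $\Delta>0$ and*

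$$\boxed{\ \frac1\Delta\ \le\ 1+\frac1\rho\left(\frac{\langle|\mathbf B'|^2\rangle^{1/2}}{\sigma^3}-k\right).\ } \tag{22}$$

To prove this, put $\mathbf q=\mathbf f'\times\mathbf f$, and let $D$ denote the $\varphi$-derivative projected perpendicular to $\mathbf f$. By Eq. (1), a variation $\boldsymbol\eta\perp\mathbf f$ gives $\delta\kappa=\langle\mathbf q\cdot\boldsymbol\eta\rangle$. The equilibrium condition is

$$\rho\kappa\,\mathbf q-kD\mathbf f'-\mathbf B_\perp=0. \tag{23}$$

The second variation is $H[\boldsymbol\eta]=H_0[\boldsymbol\eta]+\rho\langle\mathbf q\cdot\boldsymbol\eta\rangle^2$, where

$$H_0[\boldsymbol\eta]=\big\langle k|D\boldsymbol\eta|^2+\rho\kappa\,\boldsymbol\eta\cdot(D\boldsymbol\eta\times\mathbf f)+(\mathbf B\cdot\mathbf f)|\boldsymbol\eta|^2-k(\mathbf q\cdot\boldsymbol\eta)^2\big\rangle. \tag{24}$$

We use the same letters for the associated operators.

Differentiating Eq. (23) in $t$ gives $H\partial_t\mathbf f=-\rho\mathbf q$. Put $m=\langle|\mathbf f'|^2\rangle=\langle|\mathbf q|^2\rangle$. As in a single-mode sum-rule estimate, the Cauchy–Schwarz inequality yields

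$$\Delta=\rho\langle\mathbf q\cdot H^{-1}\mathbf q\rangle\ge\rho m^2/H[\mathbf q]>0.$$

Differentiating Eq. (23) in $\varphi$ gives $H_0\mathbf f'=\mathbf B'_\perp$, so $H_0[\mathbf f']=\langle\mathbf B'\cdot\mathbf f'\rangle$. The first three terms of Eq. (24) are invariant under $\boldsymbol\eta\to\boldsymbol\eta\times\mathbf f$, which sends $\mathbf f'$ to $\mathbf q$. The fourth vanishes for $\boldsymbol\eta=\mathbf f'$. Therefore

$$H[\mathbf q]=\langle\mathbf B'\cdot\mathbf f'\rangle-k\langle|\mathbf f'|^4\rangle+\rho m^2\le\langle|\mathbf B'|^2\rangle^{1/2}m^{1/2}+(\rho-k)m^2.$$

Equation (3) gives $m\ge\sigma^2$, and Eq. (22) follows.

The bound is attained. Take $\mathbf B=B_1\mathbf e_r+B_z\mathbf e_z$ with $B_1>0$, and $\mathbf f=\mathbf e_r\sin\beta+\mathbf e_z\cos\beta$. This is the ring analogue of the helical problem of Ref. [11]. With $c=\cos\beta$,

$$F=\tfrac12\rho(t+1-c)^2+\tfrac12k(1-c^2)-B_1\sqrt{1-c^2}-B_zc.$$

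Equation (23) reduces to $\partial_cF=0$. Differentiating in $t$,

$$1/\Delta=\partial_c^2F/\rho=1+(B_1/\sin^3\beta-k)/\rho.$$

Since $\sigma=\sin\beta$, this is equality in Eq. (22).

To check stability, write $\boldsymbol\eta=\eta_1\partial_\beta\mathbf f+\eta_2\mathbf e_\varphi$. Using $\partial_cF=0$,

$$H_0=\Big\langle k(\eta_1'^2+\eta_2'^2)+(2kc+\rho\kappa)(\eta_1\eta_2'-\eta_2\eta_1')+\frac{B_1}{\sin\beta}(\eta_1^2+\eta_2^2)-k\sin^2\!\beta\,\eta_1^2\Big\rangle. \tag{25}$$

For given $\beta$, choose $t$ and $B_z$ so that the state is an equilibrium with $\rho\kappa=-2kc$. All nonconstant Fourier modes are then positive. The constant modes of $H$ are positive exactly when $\partial_c^2F>0$. Thus a stable state saturates Eq. (22) for every choice of $\rho$, $k$, $\sigma$ and $B_1>0$ that makes its right side positive.

A closely related case has exactly equal spacings. Take a radial easy axis and an axial field,

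$$V=-\tfrac12A(\mathbf f\cdot\mathbf e_r)^2-B_zf_z,\qquad A>k.$$

On the same family of textures $F$ is quadratic in $c$. The equilibria have $c=(\rho\kappa+B_z)/(A-k)$ and, as long as $|c|<1$,

$$\kappa_p=\frac{A-k}{A-k+\rho}\left(p+1-\frac{B_z}{A-k}\right). \tag{26}$$

The anisotropy sets the quantum, and the field then sets the offset.

The second variation is Eq. (25) with $B_1=A\sin\beta$ and an extra term $-Ac^2\langle\eta_1^2\rangle$. Fourier mode $j$ is therefore positive if

$$(kj^2+A)\big[kj^2+(A-k)\sin^2\beta\big]>j^2(2kc+\rho\kappa)^2.$$

This holds for all $j$ when $(2kc+\rho\kappa)^2<kA$. For example, take $k=\rho/2$, the value for a fully polarized spin-1 condensate, with $A=5\rho/2$ and $B_z=0$. The states $\kappa=0,\pm\frac23$ are all stable, and a small axial field shifts them together.

*Flux-quantization:* Let the ring be a spin-polarized triplet superconductor. Measure the enclosed flux $\Phi$ and the applied flux $\Phi_{\rm ext}$ in units of $h/2e$, and let $\lambda$ be the ratio of geometric to kinetic inductance. The first term of Eq. (21) becomes

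$$\tfrac12\rho(\kappa-\Phi)^2+\frac{\rho}{2\lambda}(\Phi-\Phi_{\rm ext})^2,$$

where $\kappa=p+\Omega/2\pi$ is now the fluxoid. Minimizing over $\Phi$ gives

$$\Phi-\Phi_{\rm ext}=\frac{\lambda}{1+\lambda}(\kappa-\Phi_{\rm ext}).$$

What remains is Eq. (21), with $\rho\to\rho/(1+\lambda)$ and $t=p-\Phi_{\rm ext}$.

Define $\lambda_T$ by $1/\Delta=1+(1+\lambda)/\lambda_T$. Then Eq. (22) gives, for any Zeeman field,

$$\frac{d(\Phi-\Phi_{\rm ext})}{dt}=\frac{\lambda}{1+\lambda+\lambda_T},\qquad \frac1{\lambda_T}\le\frac1\rho\left(\frac{\langle|\mathbf B'|^2\rangle^{1/2}}{\sigma^3}-k\right). \tag{27}$$

The texture acts as a third inductance in series, akin to the emergent inductance of spiral magnets [16]. Equation (27) is a sharp constraint on it in terms of the solid angle.

For the easy-axis ring, $\lambda_T=\rho/(A-k)$, and the flux trapped at $\Phi_{\rm ext}=0$ is exactly

$$\Phi_p=\frac{\lambda}{1+\lambda+\lambda_T}\left(p+1-\frac{B_z}{A-k}\right).$$

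Integer spacing with an offset, as predicted by LGL, is recovered as $\lambda\to\infty$. At fixed Zeeman field the energy depends only on $p-\Phi_{\rm ext}$. The Little–Parks period therefore stays at $h/2e$, even though the spacing of coexisting fluxoid states does not.

*Conclusions:* We have extended offset quantization to self-consistent textures and to cavities with distributed vorticity. The stable states still form a lattice, but its spacing is a second tunable quantity. In a narrow ³He-A cavity, the metric of the walls sets the offset and their bending sets the spacing. Without vorticity, the solid angle that produces the offset also imposes a minimum deficit, given sharply by Eqs. (19) and (22).

All results are within London theory. Equation (7) is asymptotic in the width, assumes dipole locking, and idealizes the rim when there is one. It concerns vortex-free states, and we have not compared their energies with those of states containing vortices. The results for the thin ring require no small parameter.

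---

**References**

[1] D. Vollhardt, P. Wölfle, *The Superfluid Phases of Helium 3* (Taylor and Francis, London, 1990).

[2] N. D. Mermin, T.-L. Ho, Phys. Rev. Lett. 36, 594 (1976).

[3] T.-L. Ho, Phys. Rev. B 18, 1144 (1978).

[4] Y. Lyanda-Geller, P. M. Goldbart, D. Loss, arXiv:cond-mat/9512034.

[5] A. Quelle, C. Morais Smith, T. Kvorning, T. H. Hansson, Phys. Rev. B 94, 125137 (2016).

[6] T. Kvorning, T. H. Hansson, A. Quelle, C. Morais Smith, arXiv:1709.00482; Q.-D. Jiang, T. H. Hansson, F. Wilczek, arXiv:1912.06665; Q.-D. Jiang, A. Balatsky, arXiv:2112.04528.

[7] R. Ignat, R. L. Jerrard, arXiv:1910.02921. Our Eq. (6) adapts their flux integrals, and the $d=0$ term of Eq. (7) is the counterpart of their two-dimensional lattice.

[8] G. R. Frazier, C. Lelievre, Y. Li, arXiv:2604.24734.

[9] P. G. de Gennes, D. Rainer, Phys. Lett. A 46, 429 (1974); P. M. Walmsley, A. I. Golov, Phys. Rev. Lett. 109, 215301 (2012).

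[10] A. Lamacraft, Phys. Rev. B 95, 224512 (2017).

[11] Y.-C. Zhang, Z.-Q. Yu, T. K. Ng, S. Zhang, L. Pitaevskii, S. Stringari, Phys. Rev. A 94, 033635 (2016). There a uniform helical coupling is shown to reduce the superfluid density of a Bose gas.

[12] R. Osserman, Bull. Amer. Math. Soc. 84, 1182 (1978); for the coarea formula, H. Federer, *Geometric Measure Theory* (Springer, 1969).

[13] R. Montgomery, Commun. Math. Phys. 128, 565 (1990); see also P. Pai, F. Zhang, arXiv:2503.16604.

[14] N. Aronszajn, J. Math. Pures Appl. 36, 235 (1957). We use the consequence that a solution of a scalar second-order elliptic equation with smooth coefficients on a connected domain is zero if its Cauchy data vanish on an open piece of smooth boundary.

[15] L. Nirenberg, Comm. Pure Appl. Math. 8, 649 (1955). The proof by tangential difference quotients applies whether a component vanishes on the boundary or is free there.

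[16] N. Nagaosa, Jpn. J. Appl. Phys. 58, 120909 (2019).
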